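\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfX}{\mathsf X}
\newcommand{\sfY}{\mathsf Y}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Hydrodynamic large deviations for Carleman-type particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Large deviations, hydrodynamic limit, discrete velocity models, logarithmic diffusion with control, Hamilton-Jacobi equations in the space of probability measures.}

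\begin{abstract}
We prove a full large deviation principle, in the hydrodynamic limit, for gases of particles that move freely between random binary collisions which conserve only the mass. The dimension is arbitrary, the set of velocities is finite, and no noise on the positions is needed. The particle number, the mean free path and the interaction range are scaled simultaneously. The rate function for the density and the current is the action of a logarithmic diffusion equation with control. In one dimension the result holds for arbitrary initial configurations. For the stochastic Carleman model, this establishes the large deviation principle predicted by Feng, Mikami and Zimmer. We also show that solutions of the $N$-particle Hamilton-Jacobi equations converge uniformly to the viscosity solution that they constructed in the space of probability measures.
\end{abstract}
\maketitle

\section{Introduction}

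\subsection{An overview}

A gas can be described by its particles, by a kinetic equation, or by a hydrodynamic equation. This paper concerns the probability that the particles follow a macroscopic path which does not solve the hydrodynamic equation. Feng, Mikami and Zimmer~\cite{FMZ} studied this question for a stochastic version of Carleman's two-velocity gas on the circle, within the Hamilton-Jacobi approach of Feng and Kurtz~\cite{FK}. By formal two-scale averaging they found the Hamiltonian
\begin{equation}\label{H}
H(\rho,\varphi)=\Big\langle\varphi,\frac12\partial^2_{xx}\log\rho\Big\rangle+\frac12\int|\partial_x\varphi|^2dx,
\end{equation}
and they proved that the equation $f-\alpha Hf=h$ is well posed. They left open the passage to the limit from the particle system, and with it the large deviation principle.

We prove this principle, for any sequence of initial configurations whose empirical measures converge, together with the convergence of the Hamilton-Jacobi equations. The large deviation principle is in fact obtained for every reversible binary collision rule on finitely many velocities with a unique, centered equilibrium. It holds in every dimension, under an entropy condition on the initial law when $d\geq2$.

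The earlier results on such gases treat one limit at a time. Caprino, De Masi, Presutti and Pulvirenti~\cite{CDPP} derived the Carleman equation from particles. They added a small Brownian motion to the positions, because of an obstruction found by Uchiyama~\cite{Uch}. The diffusive limit of the Carleman equation is due to Kurtz~\cite{Kur} and McKean~\cite{McK}, and was extended by Lions and Toscani~\cite{LT}. Large deviations at a fixed mean free path were studied by Rezakhanlou~\cite{Rez} for one-dimensional discrete velocity gases, and by Bodineau, Gallagher, Saint-Raymond and Simonella~\cite{BGSS} for hard spheres. Matching the two bounds is delicate at that level, and the expected rate function can be wrong (Heydecker~\cite{Hey}). Bouchet~\cite{Bou} asked whether fluctuating hydrodynamics follows from the kinetic action. Barr\'e et al.~\cite{BBCCM} studied the $\Gamma$-limit of the kinetic action for a class of interacting diffusions. Wu~\cite{Wu} recently proved convergence of the Boltzmann Hamiltonian, evaluated at smooth local Maxwellians.

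For lattice models there is a large theory based on the block estimates of Guo, Papanicolaou and Varadhan~\cite{GPV}; see~\cite{KL}, and~\cite{QY} for lattice gases with collisions. The results closest to ours are those of Gess and Heydecker~\cite{GH1,GH2}, which build on Fehrman and Gess~\cite{FG} and give matching bounds around the porous medium equation. In these models the particles perform random walks. We know of no earlier large deviation principle with matching bounds for a continuum collisional gas in a joint kinetic and hydrodynamic limit.

There are three difficulties. The noise acts on the velocities, so the Dirichlet form gives no direct control of spatial oscillations. The collision frequency vanishes in a vacuum and is unbounded at high density. Finally, the law of a system started from a fixed configuration need not have finite entropy at any time.

The basic estimate, Lemma~\ref{flux}, bounds particle fluxes with a constant that does not depend on the density. It uses the Feynman-Kac method familiar from~\cite{KL}. We then evaluate the particle Hamiltonian on bounded nonlinear functions of the smoothed densities. This is renormalization in the sense of DiPerna and Lions~\cite{DL}, carried out at the particle level. One such function, modeled on the hypocoercive functional of Dolbeault, Mouhot and Schmeiser~\cite{DMS}, gives strong compactness and replaces the two-block estimate.

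To treat arbitrary initial data in one dimension, we displace each particle by a small random amount that is constant in time. The entropy of the displaced system is bounded by the logarithm of an $L^2$ norm of its density. In turn, the time integral of this squared norm is bounded by the entropy, through a two-body functional of the kind used by Bony~\cite{Bon} and Varadhan~\cite{Var}. The resulting differential inequality forgets the initial condition.

For the lower bound we use a feedback control which needs no regularity of the target path. We take from~\cite{FMZ} the use of density-flux variables, which go back to~\cite{LT}, and the $H^{-1}$ contraction property. The two large deviation bounds are formulated in terms of relative entropy, as in Mariani~\cite{Mar}. Our models are stochastic and have one conservation law. We do not address the deterministic systems which are the long-term aim of~\cite{FMZ}.

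\subsection{The setting}

Let $\cO=\R^d/\mathbb Z^d$. Let $\cV$ be a finite set spanning $\R^d$, and let $\mu$ be a strictly positive probability vector on $\cV$ with $\sum_v\mu(v)v=0$. A collision changes $(v,w)$ into $(v',w')\neq(v,w)$ at a rate $r(v,w;v',w')\geq0$. We assume that $r(v,w;v',w')=r(w,v;w',v')$ and
\[
\mu(v)\mu(w)\,r(v,w;v',w')=\mu(v')\mu(w')\,r(v',w';v,w).
\]
For $p,u\in\R^\cV$ put
\[
L_pu(v):=\sum_{w,v',w'}p(w)\,r(v,w;v',w')\big(u(v')-u(v)\big).
\]
The Boltzmann operator $\mathcal C$ is defined by $\mathcal C(p)\cdot u=p\cdot L_pu$. We assume that
\begin{equation}\label{erg}
\mu\text{ is the only probability vector }p\text{ with }\mathcal C(p)=0.
\end{equation}
Write $\delta u=u(v')+u(w')-u(v)-u(w)$. The linearized collision operator $\cL u(v):=\sum_{w,v',w'}\mu(w)r(v,w;v',w')\delta u$ satisfies
\begin{equation}\label{dirich}
-\langle u,\cL u^*\rangle_\mu=\frac14\sum_{v,w,v',w'}\mu(v)\mu(w)\,r(v,w;v',w')\,\delta u\,\delta u^*.
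\end{equation}
If $\cL u=0$, then $\mathcal C(\mu e^u)=0$, so $u$ is constant. Hence there is a unique $\mu$-centered $\chi\colon\cV\to\R^d$ with $-\cL\chi(v)=v$. The Green-Kubo matrix
\[
\sfD:=\sum_v\mu(v)\,v\otimes\chi(v)
\]
is symmetric and positive definite.

For example, let $\cV=\{\pm e_1,\dots,\pm e_d\}$ with $\mu$ uniform, and let the only nonzero rates be $r(v,v;w,w)=1$ for $v\neq w$. Then \eqref{erg} holds and $\sfD=\mathrm{Id}/(2d)$. For $d=1$ this is the \emph{Carleman model}.

Let $J\geq0$ be smooth, even and supported in the unit ball, with $\int J=1$ and $J(0)>0$. Let $J_\theta$ be the periodization of $\theta^{-d}J(\cdot/\theta)$. A configuration is a point $z=(x_i,v_i)_{i\leq N}$ of $(\cO\times\cV)^N$. A collision is a quadruple $c=(i,j,v',w')$ with $i<j$, and $z^c$ is obtained from $z$ by replacing $(v_i,v_j)$ with $(v',w')$. The particle system $Z=(X_i,V_i)_{i\leq N}$ has generator
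\begin{gather*}
B_NF=\frac1\epsilon\sum_iv_i\cdot\nabla_{x_i}F+\tau\sum_i\Delta_{x_i}F+\sum_ca_c\big(F(z^c)-F(z)\big),\\
a_c:=\frac1{N\epsilon^2}J_\theta(x_i-x_j)\,r(v_i,v_j;v',w').
\end{gather*}
Its Hamiltonian is $H_NF:=N^{-1}e^{-NF}B_Ne^{NF}$. For the Carleman model these are the operators of~\cite[Section 4]{FMZ} in the hydrodynamic scaling.

The parameters $\epsilon,\theta>0$ and $\tau\geq0$ depend on $N$, and we assume
\begin{equation}\label{scale}
\epsilon,\theta,\tau\to0,\qquad N\theta^d\epsilon\to\infty,\qquad\tau\epsilon/\theta^2\to0.
\end{equation}
The choice $\tau=0$ is allowed, and $\theta$ may be much smaller or much larger than the mean free path $\epsilon$. The last two conditions quantify the requirement in~\cite{FMZ} that $\theta$ tend to zero slowly. The quantity $(N\theta^d\epsilon)^{-1}$ bounds the current carried by particles that have no other particle within range. We do not know whether these two conditions can be weakened.

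\subsection{Notations and definitions}

Let $\sfX$ be the compact space of probability measures on $\cO$, with the weak topology. The empirical density and the integrated current are
\[
\rho_N(t):=\frac1N\sum_i\delta_{X_i(t)},\qquad W_N(t):=\frac1{N\epsilon}\int_0^t\sum_iV_i(s)\delta_{X_i(s)}ds.
\]
The pair $(\rho_N,W_N)$ belongs to $\sfY:=C\big([0,T];\sfX\times H^{-d-2}(\cO;\R^d)\big)$. The measure $\pi_N:=(dx\otimes\mu)^{\otimes N}$ is invariant for $Z$.

We write $\Ent$ for relative entropy, and $\Ent_t$ for the relative entropy of two path laws restricted to $[0,t]$. We use the standard inequalities
\begin{equation}\label{entineq}
\E_\QQ\Psi\leq\Ent(\QQ|\PP)+\log\E_\PP e^\Psi,\qquad \QQ(A)\log\frac1{\PP(A)}\leq\Ent(\QQ|\PP)+\log2.
\end{equation}
The distance from $x\in\cO$ to $0$ is denoted by $|x|$, and the norm in $L^p(\cO)$ by $\|\cdot\|_p$.

The macroscopic equation is $\partial_t\rho=\dv(\sfD\nabla\log\rho+\eta)$, understood as follows.

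\begin{definition}\label{def}
A path $(\rho,W)\in\sfY$ is \emph{admissible} if
\begin{enumerate}
\item $W(0)=0$ and $\rho(t)-\rho(0)+\dv W(t)=0$ for all $t$;
\item $W\in C([0,T];L^2)$, and $j:=\partial_tW\in L^2((s,T)\times\cO)$ for all $s>0$;
\item $\rho(t)$ has a density for almost every $t$.
\end{enumerate}
It is a \emph{solution with control} $\eta\in L^2((0,T)\times\cO;\R^d)$ if, in addition, for almost every $t$,
\[
\log\rho(t)\in H^1(\cO),\qquad j=-\sfD\nabla\log\rho-\eta.
\]
In that case we set
\[
I_t(\rho,W):=\frac14\int_0^t\!\!\int_\cO\eta\cdot\sfD^{-1}\eta\,dx\,ds,\qquad t\leq T.
\]
For all other paths, $I_T:=+\infty$.
\end{definition}

\subsection{Large deviations and convergence of Hamilton-Jacobi equations}

\begin{theorem}\label{LDP}
Assume \eqref{erg} and \eqref{scale}. Let $Z(0)$ have law $\nu_N$, and suppose that $\rho_N(0)$ satisfies a large deviation principle in $\sfX$ with speed $N$ and rate function $I^{\rm in}$. If $d\geq2$, suppose also that
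\begin{equation}\label{init}
\nu_N\leq e^{CN}\pi_N\quad\text{for some constant }C.
\end{equation}
Then $(\rho_N,W_N)$ satisfies the large deviation principle in $\sfY$, with speed $N$ and good rate function
\[
I(\rho,W):=I^{\rm in}(\rho(0))+I_T(\rho,W).
\]
\end{theorem}

Condition \eqref{init} holds for independent particles with a bounded density. For $d=1$ we may start from any deterministic configurations with $\rho_N(0)\to\rho_0\in\sfX$, even with all particles at one point. For the Carleman model, the contraction principle then gives a large deviation principle for $\rho_N$. On solutions issued from $\rho_0$, its rate is the action
\[
\frac12\int_0^T\Big\|\partial_t\rho-\frac12\partial^2_{xx}\log\rho\Big\|_{-1}^2dt
\]
of~\cite{FMZ}, where $\|\cdot\|_{-1}$ is the homogeneous $H^{-1}$ norm. The speed, written $\epsilon^{-1}$ in the informal statement there, is $N$, in agreement with the normalization of $H_N$.

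For the second theorem we consider the Carleman model. Let $h\in C(\sfX)$ and $\alpha>0$. The Nisio semigroup and the resolvent of~\cite{FMZ} are
\begin{align*}
V(t)h(\rho_0)&:=\sup_\eta\Big\{h(\rho(t))-\frac12\int_0^t\|\eta\|_2^2ds\Big\},\\
R_\alpha h(\rho_0)&:=\limsup_{T\to\infty}\,\sup_\eta\int_0^Te^{-t/\alpha}\Big(\frac{h(\rho(t))}\alpha-\frac12\|\eta\|_2^2\Big)dt,
\end{align*}
where $\rho$ is the solution with control $\eta$ and $\rho(0)=\rho_0$. By~\cite[Theorem 1.2]{FMZ}, $R_\alpha h$ is the unique continuous viscosity solution, in the sense defined there, of $f-\alpha Hf=h$ with $H$ given by \eqref{H}.

Let $\PP_z$ be the law of the particle system started at $z$, and let $\rho[z]:=N^{-1}\sum_i\delta_{x_i}$. Define
\begin{align*}
V_N(t)h(z)&:=\frac1N\log\E_ze^{Nh(\rho_N(t))},\\
R_{N,\alpha}h(z)&:=\sup_\QQ\int_0^\infty\frac{e^{-t/\alpha}}\alpha\Big(\E_\QQ h(\rho_N(t))-\frac1N\Ent_t(\QQ|\PP_z)\Big)dt,
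\end{align*}
where $\QQ$ ranges over all laws of particle paths. The first expression is the nonlinear semigroup associated with $H_N$. The second is Kraaij's formula~\cite{Kra} for a viscosity solution of $f-\alpha H_Nf=h(\rho[\cdot])$.

\begin{theorem}\label{HJ}
For the Carleman model under \eqref{scale}, and for all $h\in C(\sfX)$, $t\geq0$ and $\alpha>0$,
\[
\sup_z\big|V_N(t)h(z)-V(t)h(\rho[z])\big|\to0,\qquad\sup_z\big|R_{N,\alpha}h(z)-R_\alpha h(\rho[z])\big|\to0.
\]
\end{theorem}

Section~\ref{S:pde} treats the macroscopic equation, and Section~\ref{S:apriori} gives a priori estimates for the particles. Section~\ref{S:conv} passes to the limit in the Hamiltonians. Section~\ref{S:control} constructs the controls and completes both proofs.

\section{The logarithmic diffusion equation with control}\label{S:pde}

The first lemma is a form of the contraction estimate in~\cite[Section 3]{FMZ}, stated for the current.

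\begin{lemma}\label{stab}
Let $(\rho_i,W_i)$, $i=1,2$, be solutions with controls $\eta_i$ and with $\rho_1(0)=\rho_2(0)$. Then, with $C$ depending only on $T$ and $\sfD$,
\[
\sup_{t\leq T}\|W_1-W_2\|_2^2+\int_0^T\!\!\int_\cO(\rho_1-\rho_2)\log\frac{\rho_1}{\rho_2}\,dx\,dt\leq C\int_0^T\|\eta_1-\eta_2\|_2^2dt.
\]
\end{lemma}

\begin{proof}
Let $U=W_1-W_2$ and $u=\log(\rho_1/\rho_2)$. For almost every $t$ we have $u\in H^1$ and $\dv U=\rho_2-\rho_1\in L^1$. By mollification, $\langle U,\nabla u_L\rangle=\langle\rho_1-\rho_2,u_L\rangle$ for the truncation $u_L$ of $u$ at $\pm L$. Monotone convergence gives the same identity for $u$. Hence
\[
\frac12\frac d{dt}\langle U,\sfD^{-1}U\rangle+\langle\rho_1-\rho_2,u\rangle=-\langle U,\sfD^{-1}(\eta_1-\eta_2)\rangle.
\]
Integrate from $s>0$, let $s\to0$, and apply Gronwall's lemma.
\end{proof}

The particle system will produce the equation in a renormalized form. Put
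\[
\beta(\rho):=\frac\rho{1+\rho},\qquad\sigma:=\rho\beta'(\rho)=\beta(\rho)(1-\beta(\rho)).
\]
For an admissible path and $g\in C_c^\infty((0,T)\times\cO;\R^d)$, let
\[
\Lambda(g):=\int_0^T\!\!\int_\cO\Big(\sigma\,g\cdot j-\beta(\rho)\dv(\sfD g)-\sigma^2g\cdot\sfD g\Big)dx\,dt.
\]

\begin{lemma}\label{dual}
An admissible path is a solution with control $\eta\in L^2$ if and only if
\begin{equation}\label{ren}
\sfD\nabla\beta(\rho)+\sigma\,(j+\eta)=0
\end{equation}
in the sense of distributions. Moreover, $I_T=\sup_g\Lambda(g)$ on admissible paths.
\end{lemma}

\begin{proof}
Solutions satisfy \eqref{ren} by the chain rule. Conversely, assume \eqref{ren}. For almost every $t$, the function $u=\beta(\rho)$ satisfies $\nabla u=u(1-u)\zeta$ with $\zeta=-\sfD^{-1}(j+\eta)\in L^2(\cO)$. Put $u_\delta=\log\frac{u+\delta}{1-u+\delta}$. Then
\[
\nabla u_\delta=\Big(\frac{u(1-u)}{u+\delta}+\frac{u(1-u)}{1-u+\delta}\Big)\zeta,\qquad|\nabla u_\delta|\leq|\zeta|,\qquad|u_\delta|\leq|\log\rho|.
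\]
Since $\int\rho=1$, the function $|\log\rho|$ is bounded on some set of positive measure. By the Poincar\'e inequality, $u_\delta$ is bounded in $H^1$. Letting $\delta\to0$ gives $\log\rho\in H^1$ and $\nabla\log\rho=\zeta$.

For a solution, $\Lambda(g)=-\iint(\sigma g\cdot\eta+\sigma^2g\cdot\sfD g)\leq I_T$. Now suppose that $a:=\sup_g\Lambda(g)<\infty$. Then the linear part of $\Lambda(g)$ is bounded by $2(a\iint\sigma^2g\cdot\sfD g)^{1/2}$. By the Riesz theorem it equals $-\iint\sigma g\cdot\eta$ for some $\eta$ with $\iint\eta\cdot\sfD^{-1}\eta\leq4a$. This is \eqref{ren}, so $I_T\leq a$.
\end{proof}

\section{A priori estimates for the particle system}\label{S:apriori}

A random relabeling of the particles changes neither $(\rho_N,W_N)$ nor the validity of \eqref{init}. We therefore take $\nu_N$ exchangeable, and denote by $\PP_N$ the law of the process started from $\nu_N$. In this section and the next, $\QQ_N$ is a sequence of exchangeable laws of particle paths on $[0,T]$ such that
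\begin{equation}\label{entbd}
\Ent(\QQ_N|\PP_N)\leq KN.
\end{equation}
It may be defined only along a subsequence. The large deviation principle for $\rho_N(0)$ is not used in these two sections.

Let $\PP_N'$ be the law of the Markov process with generator $B_N$ and the same initial law as $\QQ_N$. Put
\[
K_N:=N^{-1}\Ent(\QQ_N|\PP_N')\leq K.
\]
The symbol $\E$ denotes expectation under $\QQ_N$. Constants $C$ may depend on the model, on $T$ and $K$, and on the constant in \eqref{init}. The symbol $o(1)$ denotes a deterministic sequence tending to zero, and $N$ is always taken large.

\subsection{Shifted particles and smoothed densities}

If $d=1$, choose $\ell$ with $1/\ell$ an integer such that
\begin{equation}\label{ell}
\frac\ell{\theta\epsilon}\to0,\qquad N\ell\to\infty,\qquad\frac{\theta\epsilon^2}\ell\to0.
\end{equation}
For instance, take $\ell$ of order $\theta\epsilon\big(\epsilon+(N\theta\epsilon)^{-1}\big)^{1/2}$. Let $\xi_1,\dots,\xi_N$ be uniform on $[-\ell/2,\ell/2]$, independent of each other and of $Z$. From now on $\E$ includes the average over $\xi$. Put
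\[
\tilde J(x):=J_\theta(x)+\ell^2\theta^{-3}1_{|x|\leq2\theta}.
\]
If $d\geq2$, put $\ell=0$, $\xi=0$ and $\tilde J=J_\theta$.

In both cases let $\tilde Z(t):=(X_i(t)+\xi_i,V_i(t))_{i\leq N}$. Let $\tilde\PP_N$ be the law of the particle system with $\tilde J$ in place of $J_\theta$, started from its invariant measure $\pi_N$. Define the nonincreasing function
\[
S_N(s):=1+\frac1N\Ent\Big(\mathrm{Law}\big(\tilde Z|_{[s,T]}\big)\,\Big|\,\tilde\PP_N|_{[s,T]}\Big).
\]

We adopt the following convention. \emph{Under $\QQ_N$, functions of the configuration are evaluated at $\tilde Z(t)$, so that $x_i=X_i+\xi_i$. The rates $a_c$ are evaluated at the true configuration $Z(t)$.}

For $0<h\leq1$, let $\phi_h$ be the periodization of the probability density $c_dh^{-d}e^{-|x|/h}$, and let $\phi:=\phi_\theta$. Then
\begin{equation}\label{harnack}
C^{-1}\leq h^de^{|x|/h}\phi_h(x)\leq C,\qquad\phi_h(y)\leq e^{|x-y|/h}\phi_h(x).
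\end{equation}
The second inequality is preserved by convolution with a nonnegative measure. For a configuration $z$ put
\begin{gather*}
\rho_v:=\frac1N\sum_{i:\,v_i=v}\delta_{x_i},\qquad\tilde\rho:=\sum_v\rho_v,\\
f_v:=\frac{\phi*\rho_v}{\mu(v)},\qquad\varrho:=\phi*\tilde\rho,\qquad q(\cdot,v):=f_v-\varrho,
\end{gather*}
and $|q|:=\max_v|q(\cdot,v)|$. We write $\varrho^h$ and $q^h$ when $\phi$ is replaced by $\phi_h$.

We call $u\geq0$ \emph{slowly varying} if $u(y)\leq Cu(x)$ whenever $|x-y|\leq3\theta$. By \eqref{harnack}, $\varrho$ is slowly varying, and for every slowly varying $u$,
\begin{equation}\label{count}
\frac{\#\{i:|x_i-x|\leq3\theta\}}{N\theta^d}\leq C\varrho(x),\qquad\frac1N\sum_iu(x_i)\leq C\int_\cO\varrho u.
\end{equation}

The aim of this section is the following result.

\begin{theorem}\label{apriori}
For large $N$ and all $0<s<T$,
\begin{equation}\label{Slog}
S_N(s)\leq C\log(2T/s).
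\end{equation}
For each fixed $s>0$, the quantity $\E\int_\cO\varrho\log(1+\varrho)$ is bounded uniformly in $N$ and $t\in[s,T]$, and
\begin{equation}\label{qsmall}
\E\int_s^T\Big(\|q\|_2^2+\frac\ell{\theta\epsilon}\|\varrho\|_2^2\Big)dt\to0.
\end{equation}
\end{theorem}

The proof occupies the next three subsections.

\subsection{An estimate for fluxes}

Partition $\cO$ into equal cubes $B$, called cells, whose side is comparable to $\theta$. We take them so small that their diameter is at most $\theta$ and $J_\theta(x-y)\geq C^{-1}\theta^{-d}$ for $x,y\in B$. Let $n_B$ be the number of particles in $B$.

A \emph{field} is a bounded measurable function $b(x,v;z)$, continuous in $x$, with $\sum_v\mu(v)b(x,v;z)=0$. It may also depend on time, piecewise continuously in the supremum norm. Set
\begin{gather*}
\cJ(b):=\frac1{N\epsilon}\sum_ib(x_i,v_i;z),\qquad|b|_B:=\sup_{B\times\cV}|b(\cdot,\cdot\,;z)|,\\
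[b]^2:=\theta^d\sum_B|b|_B^2,\qquad\omega(b):=\frac1{N\epsilon}\sum_Bn_B\,\omega_B.
\end{gather*}
Here $\omega_B$ is the supremum of $|b(x,v;z^c)-b(x,v;z)|$ over $(x,v)\in B\times\cV$ and over collisions $c$ between two particles in $B$.

\begin{lemma}\label{flux}
There is a constant $C_0$ such that, for large $N$, every field $b$ and every $s\in[0,T]$,
\[
\E_{\tilde\PP_N}\exp\Big(N\int_s^T\big(\cJ(b)-C_0[b]^2-C_0\,\omega(b)\big)dt\Big)\leq e^N.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: two consequences of \eqref{erg}.} The Markov generator $L_\mu$ is reversible for $\mu$. If $L_\mu u=0$, then $u(v')=u(v)$ and $u(w')=u(w)$ whenever $r(v,w;v',w')>0$. Thus $\cL u=0$ and $u$ is constant. So $L_\mu$ is invertible on $\mu$-centered functions.

Next, there is a Lipschitz matrix-valued function $\mathsf A$ on the probability simplex with
\[
p-\mu=\mathsf A(p)\,\mathcal C(p).
\]
Indeed, $\mathcal C$ is quadratic, so $\mathcal C(p)=D\mathcal C(\frac{p+\mu}2)(p-\mu)$. The derivative $D\mathcal C(\mu)$ maps $\mu u$ to $\mu\cL u$, so it is invertible on vectors with zero sum. This gives $\mathsf A$ near $\mu$. Away from $\mu$ we take $(p-\mu)\otimes\mathcal C(p)/|\mathcal C(p)|^2$, and we join the two choices by a partition of unity.

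\emph{Step 2: writing the flux as a sum over collisions.} Fix a cell $B$ with $n=n_B\geq1$. In this step $i$ and $j$ run over the particles in $B$. Let $p$ be the empirical distribution of their velocities, and put
\[
u_i:=L_\mu^{-1}b(x_i,\cdot\,;z),\qquad y(w):=\frac1n\sum_i(L_{\delta_w}u_i)(v_i),\qquad\hat u_i:=u_i-\mathsf A(p)^\top y.
\]
Then
\[
\sum_i(L_p\hat u_i)(v_i)=n\,p\cdot y-n\,\mathcal C(p)\cdot\mathsf A(p)^\top y=n\,\mu\cdot y=\sum_ib(x_i,v_i;z).
\]
We have $|\hat u_i|\leq C|b|_B$, and a collision inside $B$ changes $\hat u_i$ by at most $C(\omega_B+|b|_B/n)$.

For a collision $c=(i,j,v',w')$ inside $B$, put $r_c:=r(v_i,v_j;v',w')$ and
\[
k_c(z):=\hat u_i(v')+\hat u_j(w')-\hat u_i(v_i)-\hat u_j(v_j).
\]
Since $\sum_cr_ck_c=\sum_{i\neq j}(L_{\delta_{v_j}}\hat u_i)(v_i)$, we obtain
\[
\sum_ib(x_i,v_i;z)=\frac1n\sum_cr_ck_c+O(|b|_B).
\]
Let $\bar c=(i,j,v_i,v_j)$ be the collision leading from $z^c$ back to $z$. Then $|k_c(z)+k_{\bar c}(z^c)|\leq C(\omega_B+|b|_B/n)$. Let $\bar k_c(z)$ be the point nearest to zero in the interval with endpoints $k_c(z)$ and $-k_{\bar c}(z^c)$. It satisfies $\bar k_{\bar c}(z^c)=-\bar k_c(z)$ and $|\bar k_c|\leq C|b|_B$, and
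\[
\sum_ib(x_i,v_i;z)=\frac1n\sum_cr_c\bar k_c+O(|b|_B+n\omega_B).
\]

\emph{Step 3: the Feynman-Kac bound.} Let $\tilde a_c$ be the rates defined by $\tilde J$. Put $\gamma_c:=N\epsilon\bar k_c/(n_B\tilde J(x_i-x_j))$ if $c$ takes place inside a cell $B$, and $\gamma_c:=0$ otherwise. Summing Step 2 over the cells gives
\[
\cJ(b)=\frac1N\sum_c\tilde a_c\gamma_c+O\Big(\frac{[b]}{N\theta^d\epsilon}+\omega(b)\Big),\qquad\frac1N\sum_c\tilde a_c\gamma_c^2\leq C[b]^2.
\]
By \eqref{scale}, for $C_0$ and $N$ large,
\[
N\big(\cJ(b)-C_0[b]^2-C_0\omega(b)\big)\leq U+\frac NT,\qquad U:=\sum_c\tilde a_c\Big(\gamma_c-\frac{\gamma_c^2}2\Big).
\]
Let $u\in L^2(\pi_N)$, and write $u^c(z)=u(z^c)$. By reversibility and the antisymmetry of $\gamma_c$,
\begin{align*}
\int\sum_c\tilde a_c\gamma_cu^2d\pi_N&=\frac12\int\sum_c\tilde a_c\gamma_c(u-u^c)(u+u^c)d\pi_N\\
&\leq\frac12\int\sum_c\tilde a_c(u-u^c)^2d\pi_N+\frac12\int\sum_c\tilde a_c\gamma_c^2u^2d\pi_N.
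\end{align*}
Thus the collision generator plus $U$ is a bounded nonpositive operator on $L^2(\pi_N)$. The free motion generates a contraction semigroup on this space. If $b$ does not depend on time, the Feynman-Kac semigroup of the potential in the lemma therefore has norm at most $e^{Nt/T}$ at time $t$. Composition proves the lemma for step functions of time, and uniform approximation proves it in general.
\end{proof}

Combining the lemma with \eqref{entineq}, we get for any fields $b_1,\dots,b_n$
\begin{equation}\label{E1}
\E\max_{k\leq n}\int_s^T\big(\cJ(b_k)-C_0[b_k]^2-C_0\omega(b_k)\big)dt\leq S_N(s)+\frac{\log n}N.
\end{equation}
For a function $F(t,z)$ which is $C^1$ in time and $C^2$ in the positions, put
\[
\Lambda_N(F):=F(T,\tilde Z(T))-F(s,\tilde Z(s))-\int_s^T(\partial_tF+H_NF)dt.
\]
For each fixed $\xi$, the variable $e^{N\Lambda_N(F)}$ has mean one under $\PP'_N$. Hence
\begin{equation}\label{E2}
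\E\max_{k\leq n}\Lambda_N(F_k)\leq K_N+\frac{\log n}N.
\end{equation}

A first consequence of \eqref{E1} is that the velocities are locally in equilibrium.

\begin{lemma}\label{relax}
For $0<h\leq\theta$,
\[
\E\int_s^T\|q^h\|_2^2dt\leq C\Big(\frac{\epsilon^2\theta^d}{h^d}S_N(s)+\frac1{Nh^d}\Big).
\]
\end{lemma}

\begin{proof}
Take $b=\lambda\epsilon\,\phi_h*q^h$. Then $\cJ(b)=\lambda\sum_v\mu(v)\|q^h(\cdot,v)\|_2^2$ and $\omega(b)\leq C\lambda/(Nh^d)$. We have $\sum_B\sup_{x\in B}\phi_h(x-y)\leq Ch^{-d}$ for every $y$. So Jensen's inequality gives $[b]^2\leq C\lambda^2\epsilon^2(\theta/h)^d\|q^h\|_2^2$. Apply \eqref{E1} with $\lambda$ a small multiple of $\epsilon^{-2}(h/\theta)^d$.
\end{proof}

\subsection{The collision part of the Hamiltonian}

For functions $G(x,v)$ and $G^*(x,v)$, and $c=(i,j,v',w')$, put
\begin{gather*}
\delta_cG:=G(x_i,v')+G(x_j,w')-G(x_i,v_i)-G(x_j,v_j),\\
\cQ(G,G^*):=\frac{\epsilon^2}{2N}\sum_ca_c\,\delta_cG\,\delta_cG^*.
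\end{gather*}
Let $k(x;v,w):=(L_{\delta_w}G(x,\cdot))(v)$ and $\bar k(x;v):=(L_\mu G(x,\cdot))(v)$. Define the field
\begin{equation}\label{bG}
b_G(x,v):=(J_\theta*\tilde\rho)(x)\,\bar k(x;v)+\frac1N\sum_iJ_\theta(x-x_i)\big(k(x_i;v_i,v)-\bar k(x_i;v_i)\big).
\end{equation}
Both terms are $\mu$-centered in $v$, and
\begin{equation}\label{JbG}
\cJ(b_G)=\frac1{N^2\epsilon}\sum_{i,j}J_\theta(x_i-x_j)\,k(x_i;v_i,v_j).
\end{equation}

\begin{lemma}\label{expand}
Let $F(z)$, $G(x,v;z)$ and a slowly varying $m(x;z)\in(0,1]$ be given, with $G$ continuous in $x$ and $|G|\leq Cm$. Suppose that, for every collision with $|x_i-x_j|\leq2\theta$, every $v$, and every $x$ with $|x-x_i|\leq2\theta$,
\begin{equation}\label{hyp}
|G(x,v;z^c)-G(x,v;z)|+\Big|\frac N\epsilon\big(F(z^c)-F(z)\big)-\delta_cG\Big|\leq\frac{Cm(x_i)^2}{N\theta^d}.
\end{equation}
Put $\Xi:=\varrho m$. Then
\[
|b_G|\leq C\Xi,\qquad[b_G]^2+\cQ(G,G)\leq C\|\Xi\|_2^2,\qquad\omega(b_G)\leq o(1)(1+\|\Xi\|_2^2).
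\]
Moreover,
\begin{align*}
\sum_ca_c\big(F(z^c)-F(z)\big)&=\cJ(b_G)+\mathcal E_1,\\
\frac1N\sum_ca_c\big(e^{N(F(z^c)-F(z))}-1\big)&=\cJ(b_G)+\cQ(G,G)+\mathcal E_2,
\end{align*}
where $|\mathcal E_1|+|\mathcal E_2|\leq o(1)(1+\|\Xi\|_2^2)+C\frac\ell{\theta\epsilon}\|\varrho\|_2^2$.
\end{lemma}

\begin{proof}
By \eqref{count}, $|b_G|\leq C\Xi$ and
\begin{equation}\label{suma}
\frac{\epsilon^2}N\sum_ca_c\,m(x_i)^2\leq C\|\Xi\|_2^2.
\end{equation}
Since $\Xi$ is slowly varying, the bounds on $[b_G]$ and $\cQ$ follow. By \eqref{hyp}, $\omega_B\leq C(\varrho m^2+m)/(N\theta^d)$ at any point of $B$. Hence $\omega(b_G)\leq C(N\theta^d\epsilon)^{-1}\int(\Xi^2+\Xi)$.

Next, \eqref{hyp} and Taylor's formula give
\[
e^{N(F(z^c)-F(z))}-1=\epsilon\,\delta_cG+\frac{\epsilon^2}2(\delta_cG)^2+O\Big(\epsilon^2m(x_i)^2\Big(\frac1{N\theta^d\epsilon}+\epsilon\Big)\Big).
\]
The same formula without the quadratic term holds for $N(F(z^c)-F(z))$. The remainders are summed with \eqref{suma}. The linear term contributes
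\[
\frac\epsilon N\sum_ca_c\,\delta_cG=\frac1{N^2\epsilon}\sum_{i\neq j}J_\theta(X_i-X_j)\,k(x_i;v_i,v_j).
\]
We compare this with \eqref{JbG}. The diagonal terms there sum to $O(1/(N\theta^d\epsilon))$. Also
\begin{equation}\label{Jshift}
|J_\theta(X_i-X_j)-J_\theta(x_i-x_j)|\leq C\ell\theta^{-d-1}1_{|x_i-x_j|\leq2\theta}.
\end{equation}
By \eqref{count}, this produces an error of at most $C\frac\ell{\theta\epsilon}\|\varrho\|_2^2$.
\end{proof}

\subsection{The initial layer in one dimension}

\begin{lemma}\label{layer}
Let $d=1$. For large $N$ and all $0<s<T$,
\[
S_N(s)+\E\int_s^T\|\varrho\|_2^2dt\leq C\log(2T/s).
\]
\end{lemma}

\begin{proof}
Put $M(t):=\|\varrho^\ell(t)\|_2^2\in[1,C/\ell]$ and $\mathcal M(s):=\int_s^T\E M(t)dt$. Comparing Fourier coefficients shows that $\|\varrho\|_2^2\leq M$. All constants and all $o(1)$ terms below are independent of $s$.

\emph{Step 1: the entropy at a fixed time.} Divide $\cO$ into half-open arcs of length $\ell$. Fix a configuration, and let $n_k$ be the number of its particles in the $k$th arc. Relabel the particles by a uniform permutation and then shift them by $\xi$. An arc of length $\ell$ meets at most two arcs of the partition. So at most $2^N\prod_kn_k!$ permutations can produce a given outcome. The density of the outcome with respect to $\pi_N$ is therefore at most
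\[
\frac{C^N\prod_kn_k!}{\ell^NN!}\leq C^N\prod_k\Big(\frac{n_k}{N\ell}\Big)^{n_k}\leq C^N\Big(\sum_k\frac{n_k^2}{N^2\ell}\Big)^N,
\]
where the last step is the weighted inequality of arithmetic and geometric means.

Two particles from the same arc are within $2\ell$ of each other after the shift, and $\phi_\ell*\phi_\ell\geq(C\ell)^{-1}$ on $[-2\ell,2\ell]$. Hence the last sum is at most $CM$. Since $Z(s)$ is exchangeable, the law of $\tilde Z(s)$ is a mixture of the laws just described. Convexity of the entropy and Jensen's inequality give
\[
N^{-1}\Ent\big(\mathrm{Law}(\tilde Z(s))\,|\,\pi_N\big)\leq C+\log\E M(s).
\]

\emph{Step 2: the entropy of the path.} Since $J_\theta\geq0$, we have $|J_\theta'|^2\leq2\|J_\theta''\|_\infty J_\theta$. With Taylor's formula and the definition of $\tilde J$, this gives
\[
|J_\theta(x+y)-\tilde J(x)|^2\leq C\ell^2\theta^{-3}\tilde J(x),\qquad|y|\leq\ell.
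\]
Both kernels on the left vanish if $|x|>2\theta$. Let $\tilde a_c$ be the rates defined by $\tilde J$, evaluated at $\tilde Z$. By \eqref{count} and \eqref{ell},
\[
\Upsilon:=\sum_c\frac{(a_c-\tilde a_c)^2}{\tilde a_c}\leq CN\Big(\frac\ell{\theta\epsilon}\Big)^2\|\varrho\|_2^2\leq o(1)NM.
\]

Fix $\xi$, and let $\mathsf Q$ be the law of $Z|_{[s,T]}$. Let $\mathsf P$ and $\mathsf P^\xi$ be the Markov laws on $[s,T]$ with the same marginal as $\mathsf Q$ at time $s$, and with collision rates $a_c$ and $\tilde a_c$ respectively. The chain rule gives $\Ent(\mathsf Q|\mathsf P)\leq KN$. By Girsanov's formula,
\[
\log\frac{d\mathsf P}{d\mathsf P^\xi}-\int_s^T\Upsilon\,dt=\sum_{\rm jumps}\log\frac{a_c}{\tilde a_c}-\int_s^T\sum_ca_c\Big(\frac{a_c}{\tilde a_c}-1\Big)dt.
\]
(If several collisions lead to the same configuration, their rates are added first. This can only decrease $\Upsilon$.) The exponential of the right side has $\mathsf P$-mean at most one. By \eqref{entineq},
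\[
\Ent(\mathsf Q|\mathsf P^\xi)\leq2KN+\E_{\mathsf Q}\int_s^T\Upsilon\,dt.
\]
Under $\mathsf P^\xi$, the process $\tilde Z$ has the transition probabilities of $\tilde\PP_N$, whatever the value of $\xi$. We average over $\xi$ by joint convexity of the entropy, and then use the chain rule and Step 1. The result is
\begin{equation}\label{SM}
S_N(s)\leq C+\log\E M(s)+o(1)\mathcal M(s).
\end{equation}

\emph{Step 3: a two-body functional.} Choose $v_+>v_-$ in $\cV$. Let $\mathsf e$ be the periodization of the exponential distribution with mean $2\tau\epsilon/(v_+-v_-)$, with $\mathsf e=\delta_0$ if $\tau=0$. Let $\Gamma$ be the periodic function of mean zero with
\[
(v_+-v_-)\Gamma'=\mathsf e*\phi_\ell*\phi_\ell-1.
\]
Then $(v_+-v_-)\Gamma'+2\tau\epsilon\Gamma''=\phi_\ell*\phi_\ell-1$, and
\[
|\Gamma|\leq C,\qquad\tau\epsilon\|\Gamma'\|_\infty\leq C,\qquad\langle\tilde\rho,|\Gamma'|*\tilde\rho\rangle\leq CM.
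\]
Let $F:=\epsilon\langle\rho_{v_+},\Gamma*\rho_{v_-}\rangle$. The first two terms of $B_NF$ add up to
\[
\langle\phi_\ell*\rho_{v_+},\phi_\ell*\rho_{v_-}\rangle-\rho_{v_+}(\cO)\rho_{v_-}(\cO)\geq C^{-1}M-C\|q^\ell\|_2^2-1.
\]
Also $N\tau\sum_i|\partial_{x_i}F|^2\leq C\epsilon M$. Lemma~\ref{expand} applies with $m=1$ and
\[
G(x,v_+)=\int\Gamma(x-y)\rho_{v_-}(dy),\qquad G(x,v_-)=\int\Gamma(y-x)\rho_{v_+}(dy),
\]
and $G=0$ for the other velocities. For $0<\lambda\leq1$ we obtain
\[
H_N(-\lambda F)\leq-C^{-1}\lambda M+C\|q^\ell\|_2^2+1+\cJ(-\lambda b_G)+(C\lambda^2+o(1))M.
\]
Apply \eqref{E2} to $-\lambda F$, noting that $|F|\leq C\epsilon$. Apply \eqref{E1} to $-\lambda b_G$, and Lemma~\ref{relax} with $h=\ell$. In view of \eqref{ell}, this gives
\[
C^{-1}\lambda\mathcal M(s)\leq CS_N(s)+(C\lambda^2+o(1))\mathcal M(s).
\]
For a small fixed $\lambda$, we conclude that
\begin{equation}\label{MS}
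\mathcal M(s)\leq CS_N(s).
\end{equation}

\emph{Step 4: the differential inequality.} By \eqref{SM} and \eqref{MS}, there is $C_1$ such that
\begin{equation}\label{closed}
S_N(s)+\mathcal M(s)\leq C_1\big(1+\log\E M(s)\big).
\end{equation}
Since $\mathcal M'=-\E M$ almost everywhere, we get $(e^{-\mathcal M/C_1})'\geq1/(eC_1)$. Integration over $(0,s)$ gives $\mathcal M(s)\leq C_1\log(eC_1/s)$.

Finally, choose $s'\in[s/2,s]$ with $\E M(s')\leq2\mathcal M(s/2)/s$. Since $S_N(s)\leq S_N(s')$, inequality \eqref{closed} at $s'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{apriori}]
For $d=1$, \eqref{Slog} is part of Lemma~\ref{layer}. For $d\geq2$, \eqref{init} and \eqref{entbd} give $S_N(0)\leq C$. Then \eqref{qsmall} follows from Lemma~\ref{relax} with $h=\theta$, and from Lemma~\ref{layer}.

Let $u=\sum_Bn_B1_B/(N|B|)$ be the histogram of the particles. There are at most $N$ cells, so $u$ takes at most $4^N$ values. Under $\pi_N$, each value has probability at most $\exp(-N\int u\log u)$. By \eqref{entineq}, $\E\int u\log u\leq S_N(s)+\log4$ at all times $t\geq s$. Since $\varrho\leq C\phi*u$, Jensen's inequality gives the bound on $\E\int\varrho\log(1+\varrho)$.
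\end{proof}

\section{Convergence of the Hamiltonians}\label{S:conv}

In this section we prove the following result, which yields the upper bound.

\begin{theorem}\label{liminf}
Under \eqref{entbd}, the laws of $(\rho_N,W_N)$ are tight in $\sfY$. If they converge along a subsequence to the law of $(\rho,W)$, then along that subsequence
\[
\E\,I_T(\rho,W)\leq\liminf K_N.
\]
\end{theorem}

\subsection{Tightness and the limiting current}

Let $\tilde W_N$ be the integrated current defined with the shifted positions. Its distance from $W_N$ in $H^{-d-2}$ is at most $C\ell/\epsilon$, which tends to zero.

Let $\psi(x)$ be a smooth vector field with $|\psi|\leq1$. Then $\langle\tilde W_N(t),\psi\rangle=\int_0^t\cJ(v\cdot\psi)$. Consider the dyadic intervals of length $2^{-n}T$, $n\geq1$, other than the first one. Apply \eqref{E1} to the fields $\pm\lambda\,v\cdot\psi$ restricted to these intervals, with $s=2^{-n}T$ and $\lambda=(n2^n)^{1/2}$. By \eqref{Slog}, the largest absolute increment of $\langle\tilde W_N,\psi\rangle$ over these intervals has expectation at most $C(n2^{-n})^{1/2}$. The first interval is the union of the second intervals of all later generations, so it satisfies the same bound.

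By dyadic chaining, $\E\|\langle\tilde W_N,\psi\rangle\|_{C^{1/3}}\leq C$. Summing over Fourier modes, we see that $\tilde W_N$ is bounded in mean in $C^{1/3}([0,T];H^{-d-1})$. Hence $W_N$ is tight.

For a smooth function $\zeta$, It\^o's formula shows that under $\PP_N$ the expression
\[
\langle\rho_N(t)-\rho_N(0),\zeta\rangle-\langle W_N(t),\nabla\zeta\rangle
\]
is $O(\tau)$ plus a continuous martingale with quadratic variation $O(\tau/N)$. The probability that this martingale leaves $[-\delta,\delta]$ is at most $2\exp(-N\delta^2/(C\tau))$. By \eqref{entineq}, the expression tends to zero in $\QQ_N$-probability, uniformly in time. So $\rho_N$ is tight as well, and all limits satisfy part (1) of Definition~\ref{def}.

We now fix a convergent subsequence. By Skorokhod's theorem and disintegration, we realize all the pairs $(Z,\xi)$ on one probability space $\Omega$ in such a way that $(\rho_N,W_N)\to(\rho,W)$ almost surely. Let $j=\partial_tW$, a priori a distribution. For $\psi\in C_c^\infty((s,T)\times\cO;\R^d)$,
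\begin{equation}\label{jconv}
\int_s^T\cJ(v\cdot\psi)dt\to\langle j,\psi\rangle\quad\text{a.s.},\qquad\limsup_N\int_s^T[v\cdot\psi]^2dt\leq C\|\psi\|_{L^2}^2.
\end{equation}
Apply \eqref{E1} to finite subsets, containing zero, of a countable dense set of such $\psi$. Fatou's lemma and monotone convergence give
\[
\E\sup_\psi\big(\langle j,\psi\rangle-C\|\psi\|_{L^2}^2\big)\leq C\log(2T/s).
\]
Thus $\E\int_s^T\|j\|_2^2dt\leq C\log(2T/s)$. Summing over dyadic values of $s$ gives $\E\int_0^T\|j\|_2dt<\infty$. Hence part (2) of Definition~\ref{def} holds almost surely.

\subsection{Renormalized test functions}

Fix $s>0$ and put $\Sigma:=\Omega\times(s,T)\times\cO$. Given smooth functions $g_v(t,x)$ and kernels $\Gamma_{vw}\in L^1(\cO)$, consider
\begin{equation}\label{F}
F:=\epsilon\sum_v\mu(v)\langle g_v,\beta(f_v)\rangle+\epsilon\sum_{v,w}\mu(v)\mu(w)\langle\beta(f_v),\Gamma_{vw}*\beta(f_w)\rangle.
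\end{equation}
Both $F$ and $\partial_tF$ are $O(\epsilon)$. With $\check\Gamma(x)=\Gamma(-x)$, put
\begin{gather*}
\mathsf g_v:=g_v+\sum_w\mu(w)(\Gamma_{vw}+\check\Gamma_{wv})*\beta(f_w),\\
G(\cdot,v):=\phi*\big(\mathsf g_v\,\beta'(f_v)\big),\qquad m:=\max_v(1+f_v)^{-3/4}.
\end{gather*}

\begin{lemma}\label{renorm}
The functions $F,G,m$ satisfy the hypotheses of Lemma~\ref{expand}, with constants that depend on $g_v$ and $\Gamma_{vw}$ only through $\sup|g_v|$ and $\|\Gamma_{vw}\|_1$. The sequence $\Xi^2=(\varrho m)^2$ is uniformly integrable on $\Sigma$, and
\begin{equation}\label{HNF}
H_NF=-\sum_v\mu(v)\langle\mathsf g_v,v\cdot\nabla\beta(f_v)\rangle+\cJ(b_G)+\cQ(G,G)+\mathcal E,
\end{equation}
where $\E\int_s^T(|\mathcal E|+\omega(b_G))dt\to0$.
\end{lemma}

\begin{proof}
We have $\beta'(f_v)\leq m$ and $|\beta''(f_v)|\leq2m^2$. By \eqref{harnack}, $m(y)\leq e^{3|x-y|/(4\theta)}m(x)$. So $m$ is slowly varying, and
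\begin{equation}\label{mest}
\phi*m\leq Cm,\qquad\phi^2*m^2\leq C\theta^{-d}m^2,\qquad\phi(y-x)m(y)\leq C\theta^{-d}m(x).
\end{equation}
In particular, $|G|\leq Cm$.

Consider a collision with $|x_i-x_j|\leq2\theta$. It changes $f_v$ by at most $C\phi(\cdot-x_i)/N$, which is uniformly small. By \eqref{mest}, the change of $\beta(f_v)$ is at most $Cm(x_i)/N$ in $L^1$, and at most $Cm(x_i)/(N\theta^d)$ in $L^\infty$. It differs from its linearization by at most $Cm(x_i)^2/(N^2\theta^d)$ in $L^1$. The linearized change of $F$ is exactly $\epsilon\,\delta_cG/N$. This bounds the second term in \eqref{hyp}.

Next, $\mathsf g_v$ changes by at most $Cm(x_i)/(N\theta^d)$, and $\beta'(f_v)$ changes by at most $Cm^2\phi(\cdot-x_i)/N$. Together with \eqref{harnack} and \eqref{mest}, this bounds the first term in \eqref{hyp}.

Since $\varrho\leq f_v+|q|$ and $f_v\leq C\varrho$, we have
\[
\Xi\leq C\varrho^{1/4}+|q|.
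\]
The first term is bounded in $L^4(\Sigma)$, and the second tends to zero in $L^2(\Sigma)$. So $\Xi^2$ is uniformly integrable.

The transport part of $B_N$ maps $\beta(f_v)$ to $-\epsilon^{-1}v\cdot\nabla\beta(f_v)$, which gives the first term of \eqref{HNF}. For the Brownian part, note that $|\nabla\phi|\leq\phi/\theta$ and that $\nabla^2\phi$ is a measure of total variation at most $C\theta^{-2}$. So $F$ is $C^2$ in the positions, with
\[
|\nabla_{x_i}F|\leq\frac{C\epsilon}{N\theta},\qquad|\Delta_{x_i}F|\leq\frac{C\epsilon}{N\theta^2}.
\]
The Brownian part of $H_NF$ is therefore $O(\tau\epsilon/\theta^2)$. Lemma~\ref{expand} and \eqref{qsmall} complete the proof.
\end{proof}

\begin{lemma}\label{strong}
The limit $(\rho,W)$ is almost surely admissible. The functions $\varrho$ and $f_v$ converge to the density $\rho$ in $L^1(\Sigma)$.
\end{lemma}

\begin{proof}
Let $\mathsf K=\sum_v\mu(v)v\otimes v$ and $P_\delta=(1-\delta^2\dv\mathsf K\nabla)^{-1}$. This operator is the convolution with an even probability density $p_\delta$, and $\|\nabla p_\delta\|_1\leq C/\delta$. In \eqref{F} take $g_v=0$ and $\Gamma_{vw}=\delta\,v\cdot\nabla p_\delta$. The first term of \eqref{HNF} becomes
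\[
\delta\sum_{v,w}\mu(v)\mu(w)\big\langle\beta(f_v),(v\cdot\nabla)((v-w)\cdot\nabla)P_\delta\beta(f_w)\big\rangle.
\]
The operator $\nabla^2P_\delta$ is bounded on $L^2$, and $|\beta(f_v)-\beta(\varrho)|\leq|q|$. Since $\mu$ is centered, the expression equals $-\delta^{-1}\mathcal D_\delta+O(\delta^{-1}\|q\|_2)$, where
\[
\mathcal D_\delta:=\langle\beta(\varrho),(1-P_\delta)\beta(\varrho)\rangle=\frac12\iint p_\delta(x-y)\big|\beta(\varrho(x))-\beta(\varrho(y))\big|^2dx\,dy.
\]
The norms $\|\Gamma_{vw}\|_1$ are bounded uniformly in $\delta$. Applying \eqref{E2} to $F$ and \eqref{E1} to $b_G$, we find
\[
\limsup_N\E\int_s^T\mathcal D_\delta\,dt\leq C_s\,\delta.
\]
For every $L>0$,
\[
\|\varrho-P_\delta\varrho\|_1\leq(1+L)^2(2\mathcal D_\delta)^{1/2}+2\int_\cO(\varrho-L)^+.
\]
By Theorem~\ref{apriori}, $\varrho$ is uniformly integrable on $\Sigma$. Hence
\[
\lim_{\delta\to0}\limsup_N\|\varrho-P_\delta\varrho\|_{L^1(\Sigma)}=0.
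\]
For fixed $\delta$, the weak convergence of $\varrho(t)$ to $\rho(t)$ implies that $P_\delta\varrho\to P_\delta\rho$ in $L^1(\Sigma)$; to see this, approximate $p_\delta$ in $L^1$ by continuous kernels. So $\varrho$ is a Cauchy sequence in $L^1(\Sigma)$, and its limit is a density for $\rho$. The convergence of $f_v$ follows from \eqref{qsmall}. Since $s$ is arbitrary, part (3) of Definition~\ref{def} holds.
\end{proof}

\subsection{Identification of the limit}

For $g\in C_c^\infty((s,T)\times\cO;\R^d)$, let $F_g$ be the function \eqref{F} with $g_v=\chi(v)\cdot g$ and $\Gamma_{vw}=0$.

\begin{lemma}\label{ident}
For $F=F_g$, the integrals over $(s,T)$ of the first three terms in \eqref{HNF} converge in probability, respectively, to
\[
\iint\beta(\rho)\dv(\sfD g),\qquad-\iint\sigma\,g\cdot j,\qquad\iint\sigma^2g\cdot\sfD g.
\]
In particular, $\Lambda_N(F_g)\to\Lambda(g)$ in probability.
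\end{lemma}

\begin{proof}
The first limit follows from an integration by parts and Lemma~\ref{strong}.

For the other two we use local convergence, defined in Appendix~\ref{S:app}. By Lemma~\ref{local}, $G\to\beta'(\rho)\,\chi\cdot g$ locally. Since $\cL\chi=-v$, the same lemma gives $b_G\to-v\cdot\psi$ locally, where $\psi:=\sigma g$. It also shows that the density $\mathsf q(G,G)$ of $\cQ(G,G)$ converges in measure to $\sigma^2g\cdot\sfD g$. By \eqref{count}, $\mathsf q(G,G)\leq C\Xi^2$. Vitali's theorem gives the third limit.

It remains to treat $Y_N:=\int_s^T\cJ(b_G)dt$. Below, $\|\cdot\|$ is the norm of $L^2((s,T)\times\cO)$. Let $(\psi_k)$ be a deterministic sequence of test fields which is dense in this space. We have $|b_G|\leq C\Xi$, and
\[
[b]^2\leq C\int_\cO\sup_{|y-x|\leq\theta}\max_v|b(y,v)|^2dx.
\]
So local convergence and Vitali's theorem give
\[
\int_s^T[b_G+v\cdot\psi_k]^2dt\leq C\|\psi-\psi_k\|^2+o_P(1),
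\]
where $o_P(1)$ tends to zero in probability.

Apply \eqref{E1} to the zero field and the fields $\pm\lambda(b_G+v\cdot\psi_k)$, $k\leq n$. Let $\Theta_N\geq0$ be the maximum that appears there. Then $\limsup_N\E\Theta_N\leq C_s$, independently of $\lambda$ and $n$. By \eqref{jconv},
\[
|Y_N+\langle j,\psi\rangle|\leq\frac{\Theta_N}\lambda+\min_{k\leq n}\Big(C\lambda\|\psi-\psi_k\|^2+\|j\|\,\|\psi-\psi_k\|\Big)+o_P(1).
\]
Let $N\to\infty$, then $n\to\infty$, and then $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liminf}]
Tightness has already been shown. Take test fields $g_1=0,g_2,\dots,g_n$, and choose $s>0$ to the left of their supports. By \eqref{E2}, Lemma~\ref{ident} and Fatou's lemma,
\[
\E\max_{k\leq n}\Lambda(g_k)\leq\liminf K_N.
\]
Let the $g_k$ run through a countable dense set, and apply Lemma~\ref{dual}.
\end{proof}

The choice $\QQ_N=\PP_N$ gives $K_N=0$. With Lemma~\ref{stab}, this proves the hydrodynamic limit: if $\rho_N(0)\to\rho_0$ in probability, then $(\rho_N,W_N)$ converges in probability to the unique solution issued from $\rho_0$ with zero control.

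\section{Control of the particle system and proof of the main theorems}\label{S:control}

\subsection{A feedback control}

\begin{lemma}\label{limsup}
Under the hypotheses of Theorem~\ref{LDP}, let $I(\bar\rho,\bar W)<\infty$. Let $\mathcal U$ be a neighborhood of $(\bar\rho,\bar W)$ in $\sfY$, and let $\delta>0$. There are exchangeable laws $\QQ_N$ such that $\QQ_N\big((\rho_N,W_N)\in\mathcal U\big)\to1$ and
\[
\limsup_N\frac1N\Ent_t(\QQ_N|\PP_N)\leq I^{\rm in}(\bar\rho(0))+I_t(\bar\rho,\bar W)+\delta,\qquad t\leq T.
\]
\end{lemma}

\begin{proof}
Condition $\nu_N$ on the event that $\rho_N(0)$ lies in a ball around $\bar\rho(0)$. If the radius tends to zero slowly enough, the entropy of this law with respect to $\nu_N$ is at most $N(I^{\rm in}(\bar\rho(0))+o(1))$.

Let $\bar\eta$ be the control of $(\bar\rho,\bar W)$. Take $\eta\in C_c^\infty((0,T)\times\cO;\R^d)$ and $\kappa>0$, and put
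\[
G^*(t,x,v):=-\frac{\chi(v)\cdot\sfD^{-1}\eta(t,x)}{2\big(\kappa+J_\theta*\rho_N(t)(x)\big)}.
\]
Let $\QQ_N$ be the law of the process with the conditioned initial law and with collision rates $a_c(1+\epsilon\,\delta_cG^*)$. Here $\delta_cG^*$ is computed at the true positions $X_i$. For large $N$ the factor is positive. Constants may now depend on $\eta$.

Since $(1+u)\log(1+u)-u=(1+o(1))u^2/2$ for $u=O(\epsilon)$, the change of rates on $[0,t]$ has entropy
\[
N(1+o(1))\,\E\int_0^t\cQ(G^*,G^*)dt'.
\]
Moreover,
\[
\frac1N\sum_jJ_\theta(X_i-X_j)\max_v|G^*(t,X_i,v)|^2\leq C/\kappa.
\]
With \eqref{count}, this bounds the density \eqref{qdens} by $\mathsf q(G^*,G^*)\leq C\varrho/\kappa$. In particular $\cQ(G^*,G^*)\leq C/\kappa$. So \eqref{entbd} holds, and Sections~\ref{S:apriori} and~\ref{S:conv} apply.

Consider any convergent subsequence, with limit $(\rho,W)$. Then $\rho(0)=\bar\rho(0)$. Put $\eta_\kappa:=\eta\rho/(\kappa+\rho)$. By Lemma~\ref{local} and Vitali's theorem,
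\[
\E\int_0^t\cQ(G^*,G^*)dt'\to\frac14\E\int_0^t\!\!\int_\cO\eta_\kappa\cdot\sfD^{-1}\eta_\kappa\leq\frac14\int_0^t\!\!\int_\cO\eta\cdot\sfD^{-1}\eta.
\]
This gives the entropy bound, provided that $\eta$ is close enough to $\bar\eta$ in $L^2$.

To identify the limit, apply Dynkin's formula under $\QQ_N$ to $F_g$. By \eqref{suma} and the bound on $\nabla_{x_i}F_g$, the martingale has variance $O(1/N)$. By Lemmas~\ref{expand} and~\ref{renorm}, the drift is the first term of \eqref{HNF} plus $\cJ(b_G)+2\cQ(G,G^*)$, up to an error that vanishes in $L^1$. We have $2|\mathsf q(G,G^*)|\leq\mathsf q(G,G)+\mathsf q(G^*,G^*)$, so Lemma~\ref{local} and Vitali's theorem give
\[
2\int\cQ(G,G^*)dt\to-\iint\sigma\,g\cdot\eta_\kappa.
\]
By Lemma~\ref{ident}, almost surely
\[
\iint\Big(\beta(\rho)\dv(\sfD g)-\sigma\,g\cdot(j+\eta_\kappa)\Big)=0.
\]
This holds simultaneously for a countable dense set of $g$. By Lemma~\ref{dual}, $(\rho,W)$ is a solution with control $\eta_\kappa$.

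Since $|\eta_\kappa|\leq|\eta|$, Lemma~\ref{stab} bounds $\iint(\rho-\bar\rho)\log(\rho/\bar\rho)$ by a deterministic constant $C$ that does not depend on $\kappa$. For $a>\sqrt\kappa$ we obtain the bound on space-time measure
\[
|\{\rho\leq\sqrt\kappa\}|\leq|\{\bar\rho<a\}|+\frac C{(a-\sqrt\kappa)\log(a/\sqrt\kappa)}.
\]
As $\bar\rho>0$ almost everywhere, the right side vanishes when $\kappa\to0$ and then $a\to0$. Outside the set $\{\rho\leq\sqrt\kappa\}$ we have $|\eta_\kappa-\eta|\leq\sqrt\kappa\,|\eta|$. So $\|\eta_\kappa-\eta\|_{L^2}\leq\varpi(\kappa)$, where $\varpi$ is deterministic, does not depend on the subsequence, and satisfies $\varpi(0+)=0$.

A second use of Lemma~\ref{stab} gives, with $C$ depending only on $T$ and $\sfD$,
\[
\sup_t\|W-\bar W\|_2\leq C\big(\|\eta-\bar\eta\|_{L^2}+\varpi(\kappa)\big).
\]
Also $\rho-\bar\rho=-\dv(W-\bar W)$. Choose $\eta$ close to $\bar\eta$, and then $\kappa$ small. Then every limit lies almost surely in the interior of $\mathcal U$.
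\end{proof}

\subsection{The large deviation principle}

\begin{proof}[Proof of Theorem~\ref{LDP}]
The lower bound follows from Lemma~\ref{limsup} and the second inequality in \eqref{entineq}.

For the upper bound, first let $\QQ_N$ satisfy \eqref{entbd}, with initial laws $\nu_N'$, and suppose that $(\rho_N,W_N)$ converges in law to $(\rho,W)$. If $\Psi\leq I^{\rm in}$ is continuous, then \eqref{entineq} and Varadhan's lemma give
\[
\E\Psi(\rho(0))\leq\liminf N^{-1}\Ent(\nu'_N|\nu_N).
\]
The function $I^{\rm in}$ is an increasing limit of such $\Psi$. By the chain rule and Theorem~\ref{liminf},
\begin{equation}\label{total}
\E\,I(\rho,W)\leq\liminf N^{-1}\Ent(\QQ_N|\PP_N).
\end{equation}

Now let $\mathcal F\subset\sfY$ be closed. Suppose that $-N^{-1}\log\PP_N((\rho_N,W_N)\in\mathcal F)\to a<\infty$ along a subsequence. Let $\QQ_N$ be $\PP_N$ conditioned on this event. These laws are exchangeable, and their entropy is $N(a+o(1))$. By Theorem~\ref{liminf}, the laws of $(\rho_N,W_N)$ have a limit point, and it is supported in $\mathcal F$. Then \eqref{total} gives $\inf_{\mathcal F}I\leq a$, which is the upper bound.

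Finally, let $y_k\in\sfY$ satisfy $I(y_k)\leq a$. By Lemma~\ref{limsup} there are $N_k\uparrow\infty$ and laws $\QQ_{N_k}$ with entropy at most $N_k(a+1/k)$, under which $(\rho_{N_k},W_{N_k})$ is within $1/k$ of $y_k$ with probability at least $1-1/k$. By Theorem~\ref{liminf}, a subsequence of $(y_k)$ converges. By \eqref{total}, its limit $y$ satisfies $I(y)\leq a$. So the level sets of $I$ are compact.
\end{proof}

\subsection{Convergence of semigroups and resolvents}

We use two results of~\cite{FMZ} for the Carleman model.

First~\cite[Lemma 3.2]{FMZ}, for each $\rho_0\in\sfX$ and $\eta\in L^2$, the equation $\partial_t\rho=\frac12\partial_{xx}^2\log\rho+\partial_x\eta$ has a unique weak solution $\rho\in C([0,T];\sfX)$ with $\rho(0)=\rho_0$, in the sense of~\cite[Definition 3.1]{FMZ}. It satisfies $\log\rho\in L^1$ and $\partial_x\log\rho\in L^2$ on $(s,T)\times\cO$ for all $s>0$.

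Second~\cite[Lemma 3.10]{FMZ}, the functions $V(t)h$ and $R_\alpha h$ are continuous on $\sfX$.

Given such a weak solution, define $W$ by $\partial_xW(t)=\rho_0-\rho(t)$ and $\int_\cO W(t)=-\int_0^t\int_\cO\eta$. In one dimension, weak convergence in $\sfX$ implies convergence in $H^{-1}$, so $W\in C([0,T];L^2)$. Thus $(\rho,W)$ is a solution with control $\eta$ in the sense of Definition~\ref{def}. By Lemma~\ref{stab} it is the only one issued from $\rho_0$. The two notions of solution therefore agree.

\begin{proof}[Proof of Theorem~\ref{HJ}]
Since $\sfX$ is compact and the limits are continuous, it suffices to consider configurations $z_N$, along a subsequence, with $\rho[z_N]\to\rho_0$. Let $\nu_N$ be the law of a uniform relabeling of $z_N$. Then $I^{\rm in}$ vanishes at $\rho_0$ and is infinite elsewhere. Theorem~\ref{LDP} and Varadhan's lemma give $V_N(t)h(z_N)\to V(t)h(\rho_0)$.

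In the definition of $R_{N,\alpha}h(z_N)$ we may replace $\PP_{z_N}$ by $\PP_N$ and restrict $\QQ$ to exchangeable laws. Indeed, random relabeling does not increase the entropy. Conversely, conditioning an exchangeable law of finite entropy on $Z(0)=z_N$ changes neither the entropy nor the law of $\rho_N$.

Put
\[
R_N^T:=\sup_\QQ\int_0^\infty\frac{e^{-t/\alpha}}\alpha\Big(1_{t\leq T}\,\E_\QQ h(\rho_N(t))-\frac1N\Ent_{t\wedge T}(\QQ|\PP_N)\Big)dt.
\]
The function $\Ent_t$ is nondecreasing. It stays constant after time $T$ if the original dynamics is used from then on. Hence
\[
|R_{N,\alpha}h(z_N)-R_N^T|\leq e^{-T/\alpha}\sup|h|.
\]
The corresponding macroscopic quantity is
\begin{align*}
R^T&:=\sup_\eta\int_0^\infty\frac{e^{-t/\alpha}}\alpha\big(1_{t\leq T}\,h(\rho(t))-I_{t\wedge T}\big)dt\\
&\phantom{:}=\sup_\eta\int_0^Te^{-t/\alpha}\Big(\frac{h(\rho(t))}\alpha-\frac12\|\eta\|_2^2\Big)dt.
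\end{align*}
Comparison with $\QQ=\PP_N$ shows that nearly optimal laws for $R_N^T$ satisfy \eqref{entbd}. Theorem~\ref{liminf}, applied on each interval $[0,t]$, and Fatou's lemma give $\limsup R_N^T\leq R^T$. Lemma~\ref{limsup} gives $\liminf R_N^T\geq R^T$. Letting $T\to\infty$, we obtain $R_{N,\alpha}h(z_N)\to R_\alpha h(\rho_0)$.
\end{proof}

\appendix
\section{Some properties of local averages}\label{S:app}

We work in the setting of Lemma~\ref{strong}. For functions on $\Sigma$, we say that $u_N\to u$ \emph{locally} if, for every $L>0$,
\[
\sup_{|y-x|\leq L\theta}|u_N(t,y)-u(t,x)|\to0\quad\text{in measure on }\Sigma.
\]
This mode of convergence is preserved by continuous functions of finitely many sequences.

We write $\cQ(G,G^*)=\int_\cO\mathsf q(G,G^*)dx$, where
\begin{equation}\label{qdens}
\mathsf q(G,G^*)(x):=\frac1{4N^2}\sum_{i\neq j}J_\theta(x-x_i)J_\theta(X_i-X_j)\sum_{v',w'}r(v_i,v_j;v',w')\,\delta_cG\,\delta_cG^*
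\end{equation}
and $c=(i,j,v',w')$.

\begin{lemma}\label{local}
\begin{enumerate}
\item If $u_N\to u$ in $L^1(\Sigma)$, then $\phi*u_N\to u$ locally.
\item We have $J_\theta*\rho_v\to\mu(v)\rho$ and $J_\theta*\rho_N\to\rho$ locally.
\item If $G\to G_\infty$ and $G^*\to G^*_\infty$ locally, then $b_G\to\rho\,\cL G_\infty$ locally, and
\[
\mathsf q(G,G^*)\to-\rho^2\langle G_\infty,\cL G_\infty^*\rangle_\mu\quad\text{in measure}.
\]
The last limit also holds if $\delta_cG$ or $\delta_cG^*$ is computed at the true positions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be a bounded, rapidly decreasing function on $\R^d$ with integral one. Put $k^*(x)=\sup_{|y-x|\leq L}|k(y)|$. Denote the rescaled and periodized kernels by $k_\theta$ and $k_\theta^*$. Then
\[
\sup_{|y-x|\leq L\theta}|k_\theta*u_N(y)-u(x)|\leq\int_\cO k_\theta^*(x-y)|u_N(y)-u(x)|dy.
\]
The right side tends to zero in $L^1(\Sigma)$, by continuity of translations. This proves (1).

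The Fourier transform of $c_de^{-|x|}$ is $(1+|\zeta|^2)^{-(d+1)/2}$. So $J_\theta=k_\theta*\phi$, where $k=(1-\Delta)^{(d+1)/2}J$ is a Schwartz function with integral one. Hence $J_\theta*\rho_v=\mu(v)k_\theta*f_v\to\mu(v)\rho$ locally. Also $|J_\theta*\rho_N-J_\theta*\tilde\rho|\leq C\ell\varrho/\theta$. This proves (2).

For (3), note that the expressions \eqref{bG} and \eqref{qdens}, evaluated near $x$, involve only particles within a distance $O(\theta)$ of $x$. We may therefore replace $G$ and $G^*$ by the values of their limits at $x$. The error tends to zero in measure, by \eqref{count} and because $\varrho$ is bounded in $L^1(\Sigma)$.

Let $k_\infty(v,w)=(L_{\delta_w}G_\infty)(v)$. By (2), the local limit of $b_G$ is
\[
\rho\sum_w\mu(w)\big(k_\infty(v,w)+k_\infty(w,v)\big)=\rho\,\cL G_\infty(v).
\]
In \eqref{qdens} we first sum over the indices $j$ with $v_j=w$. By \eqref{Jshift},
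\[
\frac1N\sum_{j\neq i:\,v_j=w}J_\theta(X_i-X_j)=J_\theta*\rho_w(x_i)+O\Big(\frac\ell\theta\varrho(x_i)+\frac1{N\theta^d}\Big).
\]
This tends to $\mu(w)\rho(x)$ in measure, uniformly over the indices $i$ that contribute. The sum over the indices $i$ with $v_i=v$ then gives the factor $\mu(v)\rho(x)$. We conclude by \eqref{dirich}.
\end{proof}

\end{document}
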